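\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\newcommand{\A}{\mathcal{A}^*}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Jt}{\widetilde{J}}

\title{The Sparsity Inequality for $\ell_1+\ell_2$-penalized methods,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider high dimensional linear regression with an $\ell_1$ penalty and a quadratic penalty, a family which includes the Elastic-Net and the Smooth-Lasso. Hebiri and van de Geer proved a Sparsity Inequality for these estimators. We derive it from one scalar observation: moving a single coefficient of the estimator towards its true value cannot decrease the criterion. The proof needs no expanded dataset, no basic inequality and no subdifferential calculus, and it invokes the assumption on the Gram matrix once. The three original bounds follow from a single inequality, with constants divided by $4$, $4$ and $2$. The first two of the new constants are optimal.
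\end{abstract}

\section{Introduction}

We work in the linear regression model
\begin{equation}\label{eq:model}
Y=X\beta^*+\varepsilon,
\end{equation}
where $X$ is a deterministic $n\times p$ matrix with columns $X_1,\ldots,X_p$, the vector $\beta^*\in\mathbb{R}^p$ is unknown, and $\varepsilon\sim\mathcal{N}(0,\sigma^2I_n)$ with $\sigma>0$. The dimension $p$ may exceed $n$, and the set $\A=\{j:\beta_j^*\neq0\}$ is thought of as small. We write $\|a\|_n^2=n^{-1}\sum_i a_i^2$ for $a\in\mathbb{R}^n$ and $|\cdot|_q$ for the $\ell_q$ norm on $\mathbb{R}^p$. The vector $u_\Theta$ agrees with $u$ on the index set $\Theta$ and is zero elsewhere.

When the covariates are correlated or $\beta^*$ is structured, a quadratic term is often added to the Lasso penalty \cite{Tib}. Examples are the Elastic-Net \cite{ZH,Bun} and the Smooth-Lasso \cite{HvdG}; see \cite{Li,TWD} for related penalties on graphs. The main theorem of Hebiri and van de Geer \cite[Theorem~1]{HvdG} treats an arbitrary quadratic term. It controls the prediction error, the error measured by that term, and the $\ell_1$ error.

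Two methods are available for such bounds. The first starts from the \emph{basic inequality}, which compares the values of the criterion at the estimator and at $\beta^*$. It is used in \cite{BRT} and in \cite{HvdG}, and it is the one formalized in the recent work \cite{Cor}. The second starts from the Karush--Kuhn--Tucker (KKT) conditions and gives better constants for the Lasso \cite{KLT,SZ,vdG}. Both produce an inequality between norms, which is then rearranged by duality and by splitting the $\ell_1$ norm along $\A$.

The contribution of this note is a proof in which there is nothing to rearrange:
\begin{itemize}
\item the noise, the $\ell_1$ penalty and the bias due to the quadratic penalty are compared as real numbers, in a fixed coordinate;
\item the sum of these scalar inequalities already contains all three errors, and the restricted eigenvalue assumption is applied to it once.
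\end{itemize}
The argument belongs to the second family. Its closest precedent is due to Ye and Zhang \cite{YZ}, who use the KKT conditions coordinatewise to obtain a sign restriction on the Lasso error outside the support. What we offer is a shorter organization of classical ideas, not a new principle.

Section~\ref{sec:proc} defines the estimator. Section~\ref{sec:theory} states the results and compares the proof with earlier ones. The proofs are in Section~\ref{sec:proofs} and rely on none of the cited results.

\section{The $\ell_1+\ell_2$-penalized procedure}\label{sec:proc}

Let $\mathbf{J}$ be an $m\times p$ matrix and put $\Jt=\mathbf{J}'\mathbf{J}$. Given $\lambda_n>0$ and $\mu_n\geq0$, the estimator $\hat\beta=\hat\beta^{Quad}$ is any minimizer over $\mathbb{R}^p$ of
\begin{equation}\label{eq:crit}
F(\beta)=\|Y-X\beta\|_n^2+\lambda_n|\beta|_1+\mu_n\beta'\Jt\beta .
\end{equation}
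A minimizer exists because $F$ is continuous and $F(\beta)\geq\lambda_n|\beta|_1$. The Elastic-Net is the case $\Jt=I_p$, and the Smooth-Lasso is the case $\beta'\Jt\beta=\sum_{j=2}^p(\beta_j-\beta_{j-1})^2$. Throughout, the estimation error is denoted by
\[
\Delta=\hat\beta-\beta^*.
\]

\section{Theoretical results in the high dimensional setting}\label{sec:theory}

\subsection{Sparsity Inequality}

Fix $\eta\in(0,1)$, leave $\mu_n$ free, and set
\begin{equation}\label{eq:par}
\lambda_n=4\sqrt2\,\sigma\sqrt{\frac{\log(p/\eta)}{n}},\qquad
K_n=\frac{X'X}{n}+\mu_n\Jt,\qquad
R_n=\lambda_n\sqrt{|\A|}+\mu_n|\Jt\beta^*|_2 .
\end{equation}
The assumption on the Gram matrix is that of \cite{HvdG}, a variant of the restricted eigenvalue condition of \cite{BRT}.

\begin{description}
\item[Assumption $B(\B)$:] \emph{Let $\varrho_n=4R_n/\lambda_n$. For some $\phi_{\mu_n}>0$, every $u\in\mathbb{R}^p$ with $|u_{\B^c}|_1\leq\varrho_n|u_{\B}|_2$ satisfies
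$u'K_nu\geq\phi_{\mu_n}|u_{\B}|_2^2$.}
\end{description}

We also keep two conventions which are in force in \cite{HvdG}, although they are not repeated in the statement of the theorem there.
\begin{itemize}
\item[(N)] \emph{The design is normalized: $\|X_j\|_n\leq1$ for all $j$.} The proof of \cite[Lemma~2]{HvdG} uses this with equality.
\item[(S)] \emph{The set $\B$ contains $\A$ and the support of $\Jt\beta^*$.} This is how $\B$ is described in \cite[Section~3.3.1]{HvdG} and used in the proof of Proposition~3 there. For the Elastic-Net one may take $\B=\A$. For the Smooth-Lasso one may take $\A$ together with its neighbors, so that $|\B|\leq3|\A|$.
\end{itemize}
Proposition~\ref{prp:conv} below shows that the theorem of \cite{HvdG} is false if either convention is dropped.

\begin{thm}\label{thm:main}
Let $\lambda_n$ be given by \eqref{eq:par}, and suppose that \textup{(N)}, \textup{(S)} and Assumption~$B(\B)$ hold. With probability greater than $1-\eta$, every minimizer of \eqref{eq:crit} satisfies
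\begin{equation}\label{eq:main}
\|X\Delta\|_n^2+\mu_n\Delta'\Jt\Delta+\frac{\lambda_n}{4}|\Delta|_1\leq\frac{R_n^2}{\phi_{\mu_n}} .
\end{equation}
\end{thm}

The three terms on the left are nonnegative, so each is bounded by the right-hand side. This gives the following statement.

\begin{cor}\label{cor:three}
On the same event, and with $\mu_n>0$ for the second bound,
\[
\|X\Delta\|_n^2\leq\frac{R_n^2}{\phi_{\mu_n}},\qquad
\Delta'\Jt\Delta\leq\frac{R_n^2}{\mu_n\phi_{\mu_n}},\qquad
|\Delta|_1\leq\frac{4R_n^2}{\lambda_n\phi_{\mu_n}} .
\]
\end{cor}

Theorem~1 of \cite{HvdG} asserts these three bounds with the numerators $4R_n^2$, $4R_n^2$ and $8R_n^2$, for the same $\lambda_n$, the same $\varrho_n$ and the same probability. It is therefore contained in Corollary~\ref{cor:three}. Its additional hypothesis $|\B|\leq c_{\Jt}|\A|$ is not needed.

\subsubsection{Discussion around the proof}

The proof rests on the scalar inequality
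\begin{equation}\label{eq:key}
\Delta_j(K_n\Delta)_j+\frac{\lambda_n}{4}|\Delta_j|\leq w_j|\Delta_j|,
\qquad
w_j:=\lambda_n\mathbf{1}_{\{j\in\A\}}+\mu_n|(\Jt\beta^*)_j| .
\end{equation}
Its left-hand sides add up to the left-hand side of \eqref{eq:main}. The deterministic vector $w$ accounts for both penalties: $\B$ covers its support and $R_n$ bounds its length. This explains the form of Assumption~$B(\B)$. We now compare with the two earlier methods.

\begin{itemize}
\item The proof in \cite{HvdG}, the only one of this theorem that we know, first rewrites the problem as a Lasso on expanded data. It derives the basic inequality, separates the expanded noise into two parts, applies H\"older's inequality, adds a multiple of $|\Delta|_1$ to both sides and splits the $\ell_1$ norms. It then uses the Cauchy--Schwarz inequality twice, and Assumption~$B(\B)$ once for prediction and again for estimation. Here all of this is replaced by \eqref{eq:key}, one use of Cauchy--Schwarz and one use of the assumption.

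\item The shortest alternative we know is to adapt the KKT proof for the Lasso, as presented in \cite[Section~1.3]{vdG}. That proof yields a more general oracle inequality, and several of its steps disappear when the oracle is $\beta^*$. There remain the subdifferential characterization of the minimizer, the variational inequality deduced from it, the dual norm inequality, the splitting of the $\ell_1$ norm and the restoration of the $\ell_1$ error on the support. The bias term then needs its own bound. The one-variable computation behind \eqref{eq:key} does the work of all these steps. It uses the same first order information, so the saving over this route is smaller than the saving over \cite{HvdG}.

\item For $\mu_n=0$ and $j\notin\A$, inequality \eqref{eq:key} is a quantitative form of the sign restriction in \cite{YZ}. Measuring a vector of weights in $\ell_2$ is familiar from the weighted Lasso \cite{vBZ}. The Gaussian tail bound and the final restricted eigenvalue step are standard \cite{BRT}, and the gain of a factor $4$ from first order conditions is known for the Lasso \cite{KLT,SZ}.
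\end{itemize}

\subsection{Technical complements}

The next two statements concern the scope of Theorem~\ref{thm:main} and play no part in its proof.

\begin{prp}\label{prp:sharp}
Neither of the first two bounds of Corollary~\ref{cor:three} remains valid if its right-hand side is multiplied by a universal constant smaller than $1$.
\end{prp}

\begin{prp}\label{prp:conv}
Theorem~\ref{thm:main} fails, even with the larger constants of \cite{HvdG}, if \textup{(S)} is weakened to $\B\supset\A$ or if \textup{(N)} is omitted.
\end{prp}

\section{Conclusion}

The Sparsity Inequality for $\ell_1+\ell_2$-penalized least squares is obtained by summing $p$ scalar inequalities and applying the restricted eigenvalue assumption to the sum. The noise enters only through the event $|X'\varepsilon/n|_\infty\leq\lambda_n/4$, which involves neither $\mu_n$ nor $\mathbf{J}$. Hence \eqref{eq:main} holds simultaneously for all quadratic penalties that satisfy the hypotheses, and it extends to any noise for which this event is likely.

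\section{Proofs}\label{sec:proofs}

We drop the subscripts of $\lambda_n,\mu_n,K_n,R_n,\varrho_n,\phi_{\mu_n}$, and we put $V=X'\varepsilon/n$ and $g=\mu\Jt\beta^*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The noise.} By (N), each $V_j$ is centered Gaussian with variance at most $\sigma^2/n$. For a standard Gaussian $Z$ and $x>0$,
\[
\mathbb{P}(|Z|>x)=\sqrt{2/\pi}\int_0^\infty e^{-(x+s)^2/2}\,ds<e^{-x^2/2}.
\]
With $x=\sqrt{2\log(p/\eta)}$, the union bound shows that $|V|_\infty\leq\lambda/4$ with probability greater than $1-\eta$. We work on this event.

\smallskip
\emph{One coordinate.} Adding $h\in\mathbb{R}$ to the $j$-th coefficient of $\hat\beta$ cannot decrease $F$. Expanding the squares, this reads
\begin{equation}\label{eq:move}
0\leq 2h\,(K\Delta+g-V)_j+h^2K_{jj}+\lambda\bigl(|\hat\beta_j+h|-|\hat\beta_j|\bigr).
\end{equation}
Take $h=-t\Delta_j$ with $0<t<1$. The last bracket is at most $t|\Delta_j|$, and it equals $-t|\Delta_j|$ if $j\notin\A$, because then $\hat\beta_j=\Delta_j$. Dividing by $2t$ and letting $t\to0$, we get
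\[
\Delta_j(K\Delta)_j\leq\Bigl(|g_j|+|V_j|+\lambda\mathbf{1}_{\{j\in\A\}}-\frac{\lambda}{2}\Bigr)|\Delta_j|
\leq\Bigl(w_j-\frac{\lambda}{4}\Bigr)|\Delta_j| ,
\]
which is \eqref{eq:key}.

\smallskip
\emph{The sum.} The vector $w$ vanishes outside $\B$ by (S), and $|w|_2\leq\lambda\sqrt{|\A|}+|g|_2=R$. Summing \eqref{eq:key} over $j$ and using the Cauchy--Schwarz inequality gives
\[
E:=\Delta'K\Delta+\frac{\lambda}{4}|\Delta|_1\leq R\,|\Delta_{\B}|_2 .
\]
Since $\Delta'K\Delta\geq0$, this implies $|\Delta|_1\leq\varrho|\Delta_{\B}|_2$. Assumption~$B(\B)$ therefore applies to $\Delta$, and
\[
\phi E^2\leq R^2\phi\,|\Delta_{\B}|_2^2\leq R^2\,\Delta'K\Delta\leq R^2E .
\]
Thus $E\leq R^2/\phi$, which is \eqref{eq:main}.
\end{proof}

For the two propositions we use another consequence of \eqref{eq:move}, an inequality which holds for every realization of the noise. Bound its last bracket by $|h|$, divide by $2|h|$ and let $h\to0$ from either side. This gives
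\begin{equation}\label{eq:sup}
|K\Delta+g-V|_\infty\leq\lambda/2 .
\end{equation}
Suppose that $K$ is invertible and that $\sigma\to0$ with $X,\beta^*,\mathbf{J},\mu,\eta$ fixed. Then $\lambda\to0$ and $V\to0$ in probability, so
\begin{equation}\label{eq:lim}
\Delta\to-K^{-1}g\quad\text{in probability},\qquad R\to|g|_2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prp:sharp}]
Take $X'X/n=\Jt=I_p$, $\mu>0$, $\beta^*\neq0$ and $\B=\A$. All the hypotheses hold with $\phi=1+\mu$. By \eqref{eq:lim}, as $\sigma\to0$ we have $\Delta\to-g/(1+\mu)$ and hence, in probability,
\[
\frac{\|X\Delta\|_n^2}{R^2/\phi}\to\frac{1}{1+\mu},\qquad
\frac{\Delta'\Jt\Delta}{R^2/(\mu\phi)}\to\frac{\mu}{1+\mu}.
\]
The first limit is arbitrarily close to $1$ for small $\mu$, and the second for large $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:conv}]
For (S), consider the Smooth-Lasso with $n=2$, $p=3$, $X_1=(1,1)'$, $X_2=-X_3=(1,-1)'$, $\beta^*=(1,0,0)'$ and $\mu=1/16$. The columns have $\|X_j\|_n=1$, and
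\[
u'Ku=u_1^2+\mu(u_1-u_2)^2+(1+\mu)(u_2-u_3)^2 .
\]
So $K$ is invertible, and Assumption~$B(\B)$ holds with $\B=\A=\{1\}$ and $\phi=1$. Here $g=\mu(1,-1,0)'$ and $K(0,1,1)'=-g$. By \eqref{eq:lim}, as $\sigma\to0$ we have $\Delta\to(0,1,1)'$ and $\Delta'\Jt\Delta\to1$ in probability. However, the bound $4R^2/(\mu\phi)$ tends to $8\mu=1/2$.

For (N), take $p=1$, $X_1=(M,\ldots,M)'$, $\beta^*=1$, $\mathbf{J}=1$ and $\B=\{1\}$, so that $\phi=K=M^2+\mu$ is admissible. Let $M\to\infty$ with everything else fixed. We have $V=M\bar\varepsilon$, where $\bar\varepsilon=n^{-1}\sum_i\varepsilon_i$, so \eqref{eq:sup} gives $M\Delta\to\bar\varepsilon$. Hence $\|X\Delta\|_n^2\to\bar\varepsilon^2$, which is almost surely positive, while $4R^2/\phi\to0$.

In both examples, a bound of \cite[Theorem~1]{HvdG} is violated with probability tending to $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRT}
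P.~Bickel, Y.~Ritov, and A.~Tsybakov.
Simultaneous analysis of Lasso and Dantzig selector.
\emph{Ann. Statist.}, 37(4):1705--1732, 2009.

\bibitem{Bun}
F.~Bunea.
Honest variable selection in linear and logistic regression models via $\ell_1$ and $\ell_1+\ell_2$ penalization.
\emph{Electron. J. Stat.}, 2:1153--1194, 2008.

\bibitem{Cor}
P.~Coretto.
Statistical theory in the age of machine-assisted mathematics.
arXiv:2609.04481, 2026.

\bibitem{HvdG}
M.~Hebiri and S.~van de Geer.
The Smooth-Lasso and other $\ell_1+\ell_2$-penalized methods.
\emph{Electron. J. Stat.}, 5:1184--1226, 2011. Numbering follows arXiv:1003.4885.

\bibitem{KLT}
V.~Koltchinskii, K.~Lounici, and A.~Tsybakov.
Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.}, 39(5):2302--2329, 2011.

\bibitem{Li}
Y.~Li, B.~Mark, G.~Raskutti, R.~Willett, H.~Song, and D.~Neiman.
Graph-based regularization for regression problems with alignment and highly-correlated designs.
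arXiv:1803.07658, 2018.

\bibitem{SZ}
T.~Sun and C.-H. Zhang.
Scaled sparse linear regression.
\emph{Biometrika}, 99(4):879--898, 2012.

\bibitem{Tib}
R.~Tibshirani.
Regression shrinkage and selection via the lasso.
\emph{J. Roy. Statist. Soc. Ser. B}, 58(1):267--288, 1996.

\bibitem{TWD}
H.~Tran, S.~Wei, and C.~Donnat.
The Generalized Elastic Net for least squares regression with network-aligned signal and correlated design.
arXiv:2211.00292, 2022.

\bibitem{vdG}
S.~van de Geer.
Statistical theory for high-dimensional models.
Lecture notes, arXiv:1409.8557, 2014.

\bibitem{vBZ}
S.~van de Geer, P.~B\"uhlmann, and S.~Zhou.
The adaptive and the thresholded Lasso for potentially misspecified models.
arXiv:1001.5176, 2010.

\bibitem{YZ}
F.~Ye and C.-H. Zhang.
Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls.
\emph{J. Mach. Learn. Res.}, 11:3519--3540, 2010.

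\bibitem{ZH}
H.~Zou and T.~Hastie.
Regularization and variable selection via the elastic net.
\emph{J. R. Stat. Soc. Ser. B}, 67(2):301--320, 2005.

\end{thebibliography}

\end{document}
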